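\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Epin}{Epin}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}
\title{Four Moves : Spin orbits of Unimodular rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chintala proved that, over any commutative ring, the elementary orbits of
unimodular rows of length $n\geq 3$ correspond bijectively to the elementary
Spin orbits on the unit sphere of hyperbolic space. We give a short,
self-contained proof. One direction takes four moves on a row, and the other
takes one identity. Suslin matrices are not needed, and no result on the
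structure of elementary groups is assumed.
\end{abstract}

\maketitle

\section{Introduction}

A row can be unimodular for many different reasons. If we forget the reason,
we have an object of linear algebra. If we record it, we have a point on a
quadric, and a much larger group acts. Surprisingly, the two points of view
lead to the same elementary orbits. This note shows that the coincidence can
be read off from the generators of the two groups.

Let $R$ be a commutative ring. We write $Um_n(R)$ for the set of
\emph{unimodular rows}, that is, the $v\in R^n$ for which the equation
$v\cdot w^\intercal=1$ has a solution $w\in R^n$.

\subsection{Two settings : Rows and spheres}
The elementary group $E_n(R)$ acts on $Um_n(R)$, and its orbits are a basic
tool in the study of stably free modules \cite{SV}. The pairs $(v,w)$ with
$v\cdot w^\intercal=1$ form the unit sphere $U_{2n-1}(R)$ of the quadratic
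space
\[ H(R^n)=R^n\oplus R^n,\qquad q(v,w)=v\cdot w^\intercal . \]
On the sphere act the elementary orthogonal group $EO_{2n}(R)$ and the
elementary Spin group $\Epin_{2n}(R)$. The main theorem of V.~Chintala
\cite[Theorem 4.4]{C} says that, for every $R$ and every $n\geq3$, forgetting
$w$ gives a bijection
\[ \frac{U_{2n-1}(R)}{\Epin_{2n}(R)}=\frac{U_{2n-1}(R)}{EO_{2n}(R)}
   \longrightarrow \frac{Um_n(R)}{E_n(R)} . \]
We reprove it in this generality (Theorem \ref{main}). T.~Syed \cite{Sy} has
since applied the theorem to the orbits of the full groups $SL_n(R)$ and
$\Spin_{2n}(R)$, and has shown that for these the analogous statement can
fail.

\subsection{The earlier proof}
The argument in \cite{C} identifies the Clifford algebra with $M_{2^n}(R)$
through Suslin matrices. It takes generators of $\Epin_{2n}(R)$ from Bass
\cite{B}, reduces their number by commutator relations, and computes the
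action of the remaining ones on block matrices. Both directions then rely on
a result of Suslin \cite[Corollary 2.7]{S}: if $n\geq 3$, $w$ is unimodular
and $u\cdot w^\intercal=0$, then $I_n+w^\intercal u\in E_n(R)$.

Three observations allow us to do without these steps.
\begin{enumerate}
\item[a.] An orthogonal generator either acts on $v$ by an elementary matrix,
or adds to $v$ a row with at most two nonzero entries. In the second case a
third coordinate is free, and four moves through it have the same effect.
\item[b.] The generators that fix $v$ and translate $w$ already connect all
the solutions of $v\cdot w^\intercal=1$. So the converse requires no
factorization in $E_n(R)$ at all.
\item[c.] About the Spin group we need only that each orthogonal generator
lifts, and this follows from the defining relation of the Clifford algebra.
\end{enumerate}
The identities behind these observations are classical, and are credited in
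Remark \ref{credit}. Our contribution is to show that they suffice for the
whole theorem.

\subsection{Overview}
Section 2 contains the four moves, Section 3 describes the groups acting on
the sphere, and Section 4 proves the bijection.

\subsection{Notation}
The ring $R$ is arbitrary (commutative, with $1$); in particular $2$ need not
be invertible. Vectors are rows, $v_i$ is the $i$-th entry of $v$, and
$e_1,\dots,e_n$ is the standard basis of $R^n$. The matrix units are $e_{ij}$,
and $E_n(R)$ is generated by the matrices $E_{ij}(\lambda)=I_n+\lambda e_{ij}$
with $i\neq j$ and $\lambda\in R$. We write $v\sim v'$ when $v'\in vE_n(R)$,
and $\sigma^{-\intercal}$ for the inverse transpose of $\sigma$.

\section{Preliminaries : Four moves on a row}

\begin{lemma}\label{four}
Let $u,w\in R^n$ satisfy $u\cdot w^\intercal=0$, and suppose that $u_k=0$ for
some $k$. Then there is $\sigma\in E_n(R)$ such that
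$v\sigma=v+(v\cdot w^\intercal)\,u$ for all $v\in R^n$.
\end{lemma}

\begin{proof}
Put $t(x)=\sum_{l\neq k}x_lw_l$. The elements $A=\prod_{l\neq k}E_{lk}(w_l)$
and $B_r=\prod_{l\neq k}E_{kl}(ru_l)$ of $E_n(R)$, where $r\in R$, act on rows
by
\[ xA^{\pm1}=x\pm t(x)e_k,\qquad xB_r=x+rx_k\,u . \]
Since $t(e_k)=t(u)=0$, these moves do not change the value of $t$. With
$c=v_k+t(v)$, we therefore have
\[ v\ \xrightarrow{\,A\,}\ v+t(v)e_k
    \ \xrightarrow{\,B_1\,}\ v+t(v)e_k+cu
    \ \xrightarrow{\,A^{-1}\,}\ v+cu
    \ \xrightarrow{\,B_{w_k-1}\,}\ v+(v\cdot w^\intercal)\,u . \]
The last step holds because $v+cu$ has $k$-th entry $v_k$, and
$c+(w_k-1)v_k=v\cdot w^\intercal$.
\end{proof}

\section{The Elementary Orthogonal and Spin Groups}

We use the definitions of \cite[Section 3]{C}. Let $b_1,\dots,b_{2n}$ be the
standard basis of $H=H(R^n)$, and let $\partial$ interchange $i$ and $n+i$ for
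$1\leq i\leq n$. The bilinear form $\langle x,z\rangle=q(x+z)-q(x)-q(z)$
satisfies $\langle b_i,z\rangle=z_{\partial i}$. The Clifford algebra
$\Cl=\Cl_0\oplus\Cl_1$ contains $H$ and is generated by it, subject to
$z^2=q(z)$; hence $xz+zx=\langle x,z\rangle$ for $x,z\in H$. Its standard
involution satisfies $(xy)^*=yx$ for $x,y\in H$.

\begin{defn}\hfill
\begin{enumerate}
\item[a.] The group $EO_{2n}(R)$ is generated by the matrices
$E^o_{ij}(\lambda)=I_{2n}+\lambda(e_{ij}-e_{\partial j,\partial i})$, where
$1\leq i\neq j\leq 2n$ and $\lambda\in R$. We regard them as linear maps of
$H$:
\begin{equation}\label{gen}
 z\longmapsto z+\lambda z_i\,b_j-\lambda z_{\partial j}\,b_{\partial i}.
\end{equation}
(Transposition permutes the generators, so columns would give the same group.)
\item[b.] The group $\Spin_{2n}(R)$ consists of the $g\in\Cl_0$ with $gg^*=1$
and $gHg^{-1}=H$. It acts on $H$ by $\pi(g):z\mapsto gzg^{-1}$, and
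$\Epin_{2n}(R)=\pi^{-1}(EO_{2n}(R))$.
\end{enumerate}
\end{defn}

\subsection{The action of the generators}
Note that $E^o_{i,\partial i}(\lambda)=I_{2n}$ and
$E^o_{ij}(\lambda)=E^o_{\partial j,\partial i}(-\lambda)$. So by \eqref{gen},
every nontrivial generator is of one of three types, with
$1\leq i\neq j\leq n$:
\begin{align*}
E^o_{ij}(\lambda)&:\ (v,w)\mapsto
   \bigl(vE_{ij}(\lambda),\ wE_{ij}(\lambda)^{-\intercal}\bigr), \tag{I}\\
E^o_{n+i,j}(\lambda)&:\ (v,w)\mapsto
   \bigl(v+\lambda(w_ie_j-w_je_i),\ w\bigr), \tag{II}\\
E^o_{i,n+j}(\lambda)&:\ (v,w)\mapsto
   \bigl(v,\ w+\lambda(v_ie_j-v_je_i)\bigr). \tag{III}
\end{align*}
Each preserves $q$, and is inverted by replacing $\lambda$ with $-\lambda$.

\begin{lemma}\label{lift}
We have $\pi(\Epin_{2n}(R))=EO_{2n}(R)$. Thus the two groups have the same
orbits on $U_{2n-1}(R)$.
\end{lemma}

\begin{proof}
It suffices to lift the map \eqref{gen}. Put $x=\lambda b_j$,
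$y=b_{\partial i}$ and $g=1+xy$. Then $x^2=y^2=0$, and $xy=-yx$ because
$i\neq j$. Hence $g^*=1-xy=g^{-1}$. For $z\in H$,
\[ d:=gz-zg=x(yz+zy)-(xz+zx)y=\langle y,z\rangle x-\langle x,z\rangle y . \]
As $x\cdot xy=y\cdot xy=0$, we have $dg=d$. So $gzg^{-1}=z+d$, which is
\eqref{gen}.
\end{proof}

\section{The bijection between rows and points of the sphere}

We treat the two directions separately and then combine them.

\begin{thm}\label{down}
Let $n\geq3$. If $(v,w),(v',w')\in U_{2n-1}(R)$ lie in one
$EO_{2n}(R)$-orbit, then $v\sim v'$.
\end{thm}

\begin{proof}
We may assume that a single generator carries $(v,w)$ to $(v',w')$. For types
(I) and (III) there is nothing to prove. For type (II) we have $v'=v+u$ with
$u=\lambda(w_ie_j-w_je_i)$. Here $u\cdot w^\intercal=0$, and $u_k=0$ for any
$k\notin\{i,j\}$; such a $k$ exists since $n\geq 3$. As
$v\cdot w^\intercal=1$, Lemma \ref{four} gives $v\sim v+u$.
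\end{proof}

\begin{thm}\label{fibre}
Any two points $(v,w),(v,w')\in U_{2n-1}(R)$ with the same first row lie in
one $EO_{2n}(R)$-orbit.
\end{thm}

\begin{proof}
Put $\lambda_{ij}=w_iw'_j-w_jw'_i$. The generators $E^o_{i,n+j}(\lambda_{ij})$
with $i<j$ are of type (III). Applied one after another, they fix $v$ and add
to $w$ the row
\[ \sum_{i<j}\lambda_{ij}(v_ie_j-v_je_i)=\sum_{i,j}\lambda_{ij}v_ie_j
   =(v\cdot w^\intercal)\,w'-(v\cdot w'^\intercal)\,w=w'-w. \qedhere \]
\end{proof}

\begin{thm}[Chintala]\label{main}
Let $R$ be a commutative ring and $n\geq3$. For
$(v,w),(v',w')\in U_{2n-1}(R)$, the following are equivalent:
\begin{enumerate}
\item[a.] $v\sim v'$;
\item[b.] $(v,w)$ and $(v',w')$ lie in one $EO_{2n}(R)$-orbit;
\item[c.] $(v,w)$ and $(v',w')$ lie in one $\Epin_{2n}(R)$-orbit.
\end{enumerate}
Consequently $(v,w)\mapsto v$ induces a bijection
\[ \frac{U_{2n-1}(R)}{\Epin_{2n}(R)}=\frac{U_{2n-1}(R)}{EO_{2n}(R)}
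   \longleftrightarrow\frac{Um_n(R)}{E_n(R)} . \]
\end{thm}

\begin{proof}
Lemma \ref{lift} shows that (b) and (c) are equivalent, and Theorem
\ref{down} shows that (b) implies (a). If $v\sim v'$, generators of type (I)
carry $(v,w)$ to some point $(v',w'')$ of the sphere, and Theorem \ref{fibre}
carries that point to $(v',w')$. So (a) implies (b). The map on orbits is
therefore well defined and injective, and it is surjective by the definition
of a unimodular row.
\end{proof}

This completes the proof of the bijection. The same four moves also give the
more precise statement \cite[Theorem 4.1]{C}, which keeps track of $w$.

\begin{cor}\label{both}
Let $n\geq3$, $(v,w)\in U_{2n-1}(R)$ and $g\in\Epin_{2n}(R)$. Then
$g(v,w)g^{-1}=(v\sigma,w\sigma^{-\intercal})$ for some $\sigma\in E_n(R)$.
\end{cor}

\begin{proof}
The right-hand side defines an action of $E_n(R)$ on the sphere, so we may
assume that $\pi(g)$ is a generator. Type (I) is clear. For type (II), take
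$u$ as in the proof of Theorem \ref{down}. The matrix of Lemma \ref{four} is
$\sigma=I_n+w^\intercal u$. It satisfies $v\sigma=v+u$ and
$\sigma w^\intercal=w^\intercal$, whence $w\sigma^{-\intercal}=w$. Type (III)
follows by interchanging $v$ and $w$, since $E_n(R)$ is stable under
$\sigma\mapsto\sigma^{-\intercal}$.
\end{proof}

\begin{rmk}\label{credit}
Lemma \ref{four} is the Whitehead-type lemma usually attributed to
Vaserstein, written as a sequence of operations on a row. The identity in
Theorem \ref{fibre} is the standard expression of a relation on a unimodular
row in terms of the trivial relations $v_ie_j-v_je_i$. Suslin uses the two
together to prove that $E_n(R)$ is normal in $GL_n(R)$ \cite[\S1]{S2}. Here
each is used alone, and each gives one direction of the theorem. The lifts
$1+xy$ are the familiar ones from \cite[\S4.3]{B}.

The division of the proof into Theorems \ref{down} and \ref{fibre} follows
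\cite[Section 4]{C}. As pointed out there, variants of Corollary \ref{both}
occur earlier in the work of Suslin and Vaserstein for $n=3$
\cite[proof of Corollary 7.4]{SV}, and in the work of Jose and Rao on Suslin
matrices \cite[Lemma 3.2]{JR}.
\end{rmk}

\end{document}
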